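\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\ka{\kappa}
\def\om{\omega}
\def\te{\theta}
\def\De{\Delta}
\def\La{\Lambda}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ad{a^{\dagger}}
\DeclareMathOperator{\ind}{ind}

\title[Counting eigenvalues]{Counting eigenvalues using tridiagonalisation, \\ and Braak's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two operators that are tridiagonal in each other's eigenbasis are coupled with arbitrary strength. An exact formula is obtained for the number of eigenvalues of the coupled operator below a pair of unperturbed levels, in terms of an explicit birth and death process. Two examples are treated. (1) Charlier polynomials give the quantum Rabi model, for which Braak's conjecture is settled: it holds at all nonnegative energies for all parameters, but it is false in general, since a unit interval can contain arbitrarily many eigenvalues. (2) Meixner polynomials give the non-commutative harmonic oscillator, whose even and odd eigenvalues are shown to interlace in pairs with explicit arithmetic progressions, for all parameters.
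\end{abstract}

\maketitle

\section{Introduction}

The differential operators diagonalised by orthogonal polynomials are known, by Bochner's theorem in order two and by Castillo and Shapiro \cite{CastS} in any order. Operators that are only tridiagonalised are much less understood. Ismail and Koelink \cite{IsmaK} construct such operators as products $T=ML$, where $L$ has a family from the ($q$-)Askey scheme as eigenfunctions and $M$ is multiplication by a linear function. They find the spectrum of $T$ when its Jacobi matrix belongs to the scheme again. In the other cases, such as that of the Meixner polynomials, they meet birth and death processes with unknown spectral measure, and they ask for these to be studied. The operators are of Heun type \cite{GrunVZ}, so one does not expect formulas for their eigenvalues. We show that the eigenvalues can nevertheless be counted exactly.

Let $X$ be multiplication by the variable. The equation $(X-x)(L-y)v=\De^2v$ says that
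\begin{equation}\label{eq:pencil}
H(x,y)=\begin{pmatrix} X-x&\De\\ \De&L-y\end{pmatrix}
\end{equation}
has a kernel. In Section \ref{sec:general} we let $x$ be the $i$-th eigenvalue of $X$ and $y$ the $j$-th eigenvalue of $L$, counted from zero. We prove that, apart from finitely many explicit values of $\De>0$, the operator \eqref{eq:pencil} has exactly
\[
i+j+1+\ka
\]
negative eigenvalues. Here $\ka$ is the number of eigenvalues below $\De^2$ of a birth and death process with explicit rates. In the examples $\ka=0$ when $i$ and $j$ are large. The coupling then moves each eigenvalue past at most one unperturbed level, even if $\De$ is much larger than the level spacing.

In Section \ref{sec:Charlier} we take the Charlier polynomials, for which \eqref{eq:pencil} is the quantum Rabi model with coupling constant $g$. Braak \cite{Braa} conjectured in 2011 that, after a shift by $g^2$, each interval between consecutive nonnegative integers $n$, $n+1$ contains at most two eigenvalues of a given parity, that adjacent intervals never both contain two, and that they are never both empty. The best results known to us are asymptotic for fixed parameters: Boutet de Monvel and Zielinski \cite{BoutZ} found three terms of the large eigenvalue expansion, and Rudnick \cite{Rudn} deduced a density one version of the conjecture. We prove that the third assertion always holds and that the first two hold for $n\ge g^2-\frac32$. We also prove that the first two are false in general, and that the threshold cannot be lowered to $cg^2$ for any $c<1$. The failure comes from the logarithmic peak in the semiclassical density of states described by Puebla, Hwang and Plenio \cite{PuebHP}.

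In Section \ref{sec:Meixner} we take the Meixner polynomials. They give the two-photon Rabi model and, by an equivalence due to Nakahama \cite{Naka}, the non-commutative harmonic oscillator of Parmeggiani and Wakayama \cite{ParmW}. For the latter, Ichinose and Wakayama \cite{IchiW} enclose the $n$-th eigenvalue in an interval of length proportional to $n$, and asymptotic results are in \cite{Parm}. We enclose every eigenvalue in an explicit interval of fixed length.

The proof plays the eigenspace flags of $X$ and $L$ against each other, as in Terwilliger's theory of Leonard pairs \cite{Terw}. It also uses the two-term relation between orthogonal polynomials on which \cite{IsmaK} is based. For the Rabi model the double eigenvalues that we meet are those of Judd \cite{Judd} and Ku\'s \cite{Kus}, analysed for $i\ne j$ by Kimoto, Reyes-Bustos and Wakayama \cite{KimoRW}. The simple eigenvalues at integer points are those of \cite{MaciPS}. What is added here is the position of these eigenvalues in the ordered spectrum, and the identification of the simple ones through a birth and death process. In Section \ref{sec:concl} we indicate what remains open.

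\section{General framework}\label{sec:general}

We fix the assumptions in Section \ref{ssec:setup}, count eigenvalues in Section \ref{ssec:count}, and identify the birth and death process in Section \ref{ssec:bd}. We write $\N=\{0,1,\dots\}$, and $\ind$ for the number of negative eigenvalues with multiplicity.

\subsection{Assumptions}\label{ssec:setup}

Let $\nu$ be a positive measure on $\R$ whose support is infinite and bounded below, and such that the polynomials form a dense subspace of $L^2(\nu)$. Let $X$ be multiplication by the variable. Let $\phi_m$ be the orthonormal polynomials, with leading coefficient of sign $(-1)^m$. In this basis $X$ is a Jacobi matrix with negative off-diagonal entries. Let $L$ be the self-adjoint operator with
\[
L\phi_m=\La_m\phi_m,\qquad \La_0<\La_1<\cdots,\qquad \La_m\to\infty .
\]
Let $\te_0<\te_1<\cdots$ be the eigenvalues of $X$ below its essential spectrum. This list may be finite or infinite, and we assume it is not empty. Let $f_k$ be the normalised indicator function of $\te_k$. The zeros of $\phi_m$ lie to the right of $\te_0$, so
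\begin{equation}\label{eq:f0}
\langle f_0,\phi_m\rangle>0,\qquad m\in\N .
\end{equation}
The essential assumption is that $L$ acts on these points as a second order difference operator. That is, whenever $\te_{k+1}$ exists,
\begin{equation}\label{eq:dual}
(Lp)(\te_k)=c_k^+\,p(\te_{k+1})+c_k^0\,p(\te_k)+c_k^-\,p(\te_{k-1}),\qquad c_0^-=0,
\end{equation}
for all polynomials $p$. The polynomials are a core for $L$. Hence $f_k$ is in the domain of $L$, and $Lf_k$ is a combination of $f_{k-1}$, $f_k$, $f_{k+1}$.

These assumptions hold for the Charlier and Meixner polynomials, and for the little $q$-Jacobi polynomials after a reflection of the variable. They also hold for the continuous dual Hahn and Wilson polynomials when the measure has a series of mass points and the $\La_m$ increase, see \cite{KoekS}.

Fix $i$ and $j$, and put
\[
A=X-\te_i,\qquad B=L-\La_j,\qquad H_{ij}=H(\te_i,\La_j)=\begin{pmatrix}A&\De\\ \De&B\end{pmatrix}.
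\]
Since $B$ has compact resolvent, the essential spectrum of $H_{ij}$ is that of $A$, so it lies in $(0,\infty)$.

\subsection{The counting formula}\label{ssec:count}

Let $F_\pm$ be the positive and negative spectral subspaces of $B$, and $G_\pm$ those of $A$. We use the same letters for the orthogonal projections. So $F_-$ is spanned by $\phi_0,\dots,\phi_{j-1}$, and $G_-$ by $f_0,\dots,f_{i-1}$. By tridiagonality $BA$ preserves $F_-$ and $AB$ preserves $G_-$. Put
\[
R=BA|_{F_-},\qquad S=AB|_{G_-}.
\]
Taking adjoints, we find on the domains of $BA$ and $AB$ respectively
\begin{equation}\label{eq:intertwine}
G_-BA=S^*G_-,\qquad F_-AB=R^*F_- .
\end{equation}
Let $A_\pm$ and $B_\pm$ be the compressions of $A$ and $B$ to $F_\pm$. Then $R=B_-A_-$ is similar to the irreducible Jacobi matrix $-|B_-|^{1/2}A_-|B_-|^{1/2}$, so its eigenvalues are real and simple.

We first show that $R$ and $S$ have the same positive eigenvalues. Let $Ru=tu$ with $t>0$ and $u\neq0$. Then $v=Au$ lies in $F_-\oplus\C\phi_j$ and $Bv=tu\ne0$. Hence
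\[
\langle Au,u\rangle=t^{-1}\langle v,Bv\rangle<0 .
\]
So $G_-u\ne0$, and \eqref{eq:intertwine} shows that $t$ is an eigenvalue of $S$. The converse follows by interchanging $A$ and $B$.

Next we consider $F_+$. The operator $A_+$ is self-adjoint and bounded below, with essential spectrum in $(0,\infty)$. The operator $B_+^{-1}$ is compact, positive and injective. Hence $C=A_+-t_*B_+^{-1}$ is positive with bounded inverse for some $t_*<0$. Indeed, otherwise there would be unit vectors tending weakly to zero on which the form of $A_+$ has nonpositive upper limit. Put
\[
T_+=t_*+\bigl(B_+^{-1/2}C^{-1}B_+^{-1/2}\bigr)^{-1}.
\]
This is a self-adjoint extension, with compact resolvent, of the irreducible Jacobi matrix $B_+^{1/2}A_+B_+^{1/2}$. Its eigenvalues $t_0<t_1<\cdots$ are therefore simple. By the Birman--Schwinger principle,
\begin{equation}\label{eq:BS}
\ind\bigl(A_+-tB_+^{-1}\bigr)=\#\{k: t_k<t\}.
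\end{equation}
Moreover, $A_+-tB_+^{-1}$ has a one-dimensional kernel if $t$ is one of the $t_k$, and no kernel otherwise.

Let $u=\sum_{m>j}u_m\phi_m$ span this kernel for $t=t_k$, with $u_m$ real. Since $Au-A_+u\in\C\phi_j$, we have $BAu=t_ku$. So by \eqref{eq:intertwine},
\begin{equation}\label{eq:alternative}
G_-u=0\qquad\text{or}\qquad t_k\ \text{is an eigenvalue of } S .
\end{equation}
By Sturm's theorem, the sign changes of $(u_m)$ count the negative eigenvalues of the finite sections of $A_+-t_kB_+^{-1}$. By \eqref{eq:BS} there are at most $k$ of them. So there is a polynomial $p$ of degree at most $k$ such that $p(\La_m)u_m>0$ whenever $u_m\ne0$.

Now let $k<i$. Then $p(L)f_0\in G_-$ by \eqref{eq:dual}, and by \eqref{eq:f0}
\[
\langle u,p(L)f_0\rangle=\sum_{m>j}p(\La_m)\,u_m\,\langle\phi_m,f_0\rangle>0 .
\]
So $G_-u\ne0$, and $t_k$ is an eigenvalue of $S$. Since $\dim G_-=i$, the eigenvalues of $S$ are exactly $t_0,\dots,t_{i-1}$.

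For $k\ge i$ it follows from \eqref{eq:alternative} that $G_-u=0$. Also $u$ is not a multiple of $f_i$, since $u\perp\phi_0$. Hence $t_k\langle B_+^{-1}u,u\rangle=\langle Au,u\rangle>0$. We put $\tau_k=t_{i+k}$, and we have the following result.

\begin{prop}\label{prop:split}
The $i$ lowest eigenvalues of $T_+$ are the eigenvalues of $S$. The positive ones among them are exactly the positive eigenvalues of $R$. The remaining eigenvalues $\tau_0<\tau_1<\cdots$ of $T_+$ are positive.
\end{prop}

Let $\De>0$. We reduce the quadratic form of $H_{ij}$ at a vector $(u,v)$. Write $u=u_-+\xi\phi_j+u_+$ with $u_\pm\in F_\pm$, and $v=v_\perp+\eta\phi_j$ with $v_\perp\perp\phi_j$. Substitute
\begin{align*}
v'&=v_\perp+\De\bigl(B_-^{-1}u_-+B_+^{-1}u_+\bigr),\\
\eta'&=\eta+\De^{-1}\bigl(\langle u_-+u_+,A\phi_j\rangle+\tfrac12\xi\langle A\phi_j,\phi_j\rangle\bigr).
\end{align*}
This is a bijection of the form domain. Since $AF_-\perp F_+$, the form becomes
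\[
\langle Bv',v'\rangle+2\De\,\Re(\xi\overline{\eta'})+\sum_\pm\bigl\langle(A_\pm-\De^2B_\pm^{-1})u_\pm,u_\pm\bigr\rangle .
\]
The first two terms are nondegenerate, with $j$ negative directions and one negative direction respectively. The matrix $A_--\De^2B_-^{-1}$ is congruent to $\De^2+|B_-|^{1/2}A_-|B_-|^{1/2}$. So its negative and null directions count the eigenvalues of $R$ that are above and equal to $\De^2$. Using \eqref{eq:BS} and Proposition \ref{prop:split} we obtain
\[
\ind H_{ij}=j+1+\#\{k<i:t_k>\De^2\}+\#\{k\in\N:t_k<\De^2\}.
\]
Each $k<i$ with $t_k\ne\De^2$ is counted exactly once here. If $t_k=\De^2$ for some $k<i$, then both $F_-$ and $F_+$ contribute a null direction. This proves the main result.

\begin{thm}\label{thm:main}
Under the assumptions of Section \ref{ssec:setup}, let $\De>0$ and put $\ka_{ij}=\#\{k:\tau_k<\De^2\}$.
\begin{enumerate}
\item If $\De^2$ is an eigenvalue of $S$, then $\De^2<\tau_0$, the kernel of $H_{ij}$ is two-dimensional, and $\ind H_{ij}=i+j$.
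\item Otherwise
\[
\ind H_{ij}=i+j+1+\ka_{ij}.
\]
The kernel is then one-dimensional if $\De^2$ is one of the $\tau_k$, and zero if not.
\end{enumerate}
\end{thm}

Let $E_0\le E_1\le\cdots$ be the min-max values of $H=H(0,0)$. The inequalities
\[
H-\max(\te_i,\La_j)\le H_{ij}\le H-\min(\te_i,\La_j)
\]
turn Theorem \ref{thm:main} into bounds for the $E_k$.

We can also locate the multiple eigenvalues when the $f_k$ form a basis. In that case $L$ is an irreducible Jacobi matrix in this basis, because no $\phi_m$ is a finite combination of the $f_k$. Let $(u,v)$ be in the kernel of $H(x,y)$. If $y$ is not one of the $\La_m$, then $v=-\De(L-y)^{-1}u$, and the coefficients $\langle u,\phi_m\rangle$ satisfy an irreducible three-term recurrence. So the kernel has dimension at most one. The same holds, using the basis $(f_k)$, if $x$ is not one of the $\te_k$. We obtain the following corollary.

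\begin{cor}\label{cor:interlace}
Let $\De>0$. Then $E_{i+j}\le\max(\te_i,\La_j)$. If $\De^2\le\tau_0$, then also $E_{i+j+1}\ge\min(\te_i,\La_j)$.

If the $f_k$ form a basis, then every multiple eigenvalue $E$ of $H$ is double, and it satisfies $E=\te_i=\La_j=E_{i+j}=E_{i+j+1}$ for some $i$, $j$.
\end{cor}

\begin{remark}
Suppose that $\te_0,\dots,\te_i,\La_0,\dots,\La_j$ are the lowest $k+2$ eigenvalues at $\De=0$. Then the first bound reads $E_k(\De)\le E_{k+1}(0)$, for every $\De$. Likewise the second bound gives $E_k(\De)\ge E_{k-1}(0)$, under its condition on $\De$. So the coupling behaves like a perturbation of rank two. Nothing of the kind is true for general pairs: for $X=L=\mathrm{diag}(m^2)$ and $\De=n^2$ there are only about $\sqrt2\,n$ eigenvalues below $n^2$.
\end{remark}

\subsection{The birth and death process}\label{ssec:bd}

It remains to describe the $\tau_k$. Put $\om(x)=\prod_{k<i}(x-\te_k)$. Let $P_m$ and $\tilde P_m$ be the monic orthogonal polynomials for the positive measures $\om\nu$ and $(x-\te_i)\om\nu$. As in \cite[\S2.2]{IsmaK}, orthogonality gives
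\begin{equation}\label{eq:twoterm}
P_m=\tilde P_m+r_m\tilde P_{m-1},\qquad (x-\te_i)\tilde P_m=P_{m+1}+s_mP_m .
\end{equation}
Here $r_0=0$, and the other $r_m$, $s_m$ are positive, being quotients of squared norms. They can be read off from the recurrence
\begin{equation}\label{eq:rs}
(x-\te_i)P_m=P_{m+1}+(s_m+r_m)P_m+s_{m-1}r_mP_{m-1}.
\end{equation}

Put $w_m=\om P_m$ and $\tilde w_m=(x-\te_i)\om\tilde P_m$. Then $w_m$ is a combination of $\phi_m,\dots,\phi_{m+i}$ in which both extreme coefficients are nonzero. Up to a factor it is the only such combination that vanishes at $\te_0,\dots,\te_{i-1}$. By \eqref{eq:twoterm},
\[
Aw_m=\tilde w_m+r_m\tilde w_{m-1},\qquad \tilde w_m=w_{m+1}+s_mw_m .
\]
The polynomial $B\tilde w_m$ is a combination of $\phi_m,\dots,\phi_{m+i+1}$, and it vanishes at $\te_0,\dots,\te_{i-1}$ by \eqref{eq:dual}. So it is a combination of $w_m$ and $w_{m+1}$. Comparing the extreme coefficients gives
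\[
B\tilde w_m=(\La_{m+i+1}-\La_j)\,w_{m+1}+(\La_m-\La_j)s_m\,w_m .
\]
For $m=j+1+l$ with $l\in\N$, define the birth and death rates
\begin{equation}\label{eq:rates}
\la_l=(\La_m-\La_j)\,s_m,\qquad \mu_l=(\La_{m+i}-\La_j)\,r_m ,
\end{equation}
and put $\la_{-1}=0$. Then
\[
BAw_m=(\La_{m+i+1}-\La_j)\,w_{m+1}+(\la_l+\mu_l)\,w_m+r_m\la_{l-1}\,w_{m-1}.
\]
Hence $w_{j+1+l}$ is a nonzero multiple of $Q_l(BA)w_{j+1}$, where $Q_0=1$ and
\begin{equation}\label{eq:Q}
tQ_l(t)=Q_{l+1}(t)+(\la_l+\mu_l)Q_l(t)+\la_{l-1}\mu_lQ_{l-1}(t).
\end{equation}

Let $\rho$ be the spectral measure of $T_+$ for the vector $\phi_{j+1}$. Its support is $\{t_k\}$. If $\pi_l$ are its orthogonal polynomials, then $\pi_l(BA)\phi_{j+1}$ is a nonzero multiple of $\phi_{j+1+l}$. Let $\chi(t)=\prod_{k<i}(t-t_k)$, the characteristic polynomial of $S$. By \eqref{eq:intertwine} we have $G_-\chi(BA)\phi_{j+1}=0$. So $\chi(BA)\phi_{j+1}$ is a nonzero multiple of $w_{j+1}$.

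It follows that $(\chi Q_l)(BA)\phi_{j+1}$ is a multiple of $w_{j+1+l}$. Therefore $\chi Q_l$ is a combination of $\pi_l,\dots,\pi_{l+i}$, and the $Q_l$ are orthogonal for $\chi\rho$. By Proposition \ref{prop:split} this measure is positive, with support $\{\tau_k\}$.

The Jacobi matrix of \eqref{eq:Q} is $DD^*$, where
\[
(D\xi)_l=\sqrt{\mu_l}\,\xi_l-\sqrt{\la_l}\,\xi_{l+1}.
\]
For $0<t<1$ and a finite sequence $\xi$, the inequality $|y-z|^2\ge(1-t)(|y|^2-|z|^2/t)$ gives
\[
\|D\xi\|^2\ge(1-t)\sum_l\bigl(\mu_l-\la_{l-1}/t\bigr)|\xi_l|^2 .
\]
Let $D_N$ be a finite section of $D$. Then $D_N^*D_N$ is the section of $D^*D$, it has the same eigenvalues as $D_ND_N^*$, and $D_ND_N^*$ is bounded above by the section of $DD^*$. So a lower bound for $D^*D$ is also one for $DD^*$. We have proved the following theorem.

\begin{thm}\label{thm:bd}
The polynomials \eqref{eq:Q} of the birth and death process with rates \eqref{eq:rates} are orthogonal with respect to a measure with support $\{\tau_k:k\in\N\}$. If $DD^*$ is essentially self-adjoint on finite sequences, then the $\tau_k$ are its eigenvalues, and
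\begin{equation}\label{eq:lower}
\tau_0\ge(1-t)\inf_{l\in\N}\bigl(\mu_l-\la_{l-1}/t\bigr),\qquad 0<t<1 .
\end{equation}
\end{thm}

\begin{remark}\label{rmk:sa}
A Jacobi matrix is essentially self-adjoint if, uniformly in the row, the diagonal entry minus the absolute values of the two off-diagonal entries is bounded below, see \cite[Thm.~VII.1.4]{Bere}. In both examples $\mu_l\to\infty$, $\mu_{l+1}/\mu_l\to1$, and $\la_l/\mu_l$ has a limit less than $1$. So this criterion applies to $DD^*$.
\end{remark}

\section{Charlier polynomials}\label{sec:Charlier}

Let $a$ and $\ad$ be the annihilation and creation operators, and let $\si_x,\si_y,\si_z$ be the Pauli matrices. For $g,\De>0$ the quantum Rabi model is
\[
H_{\mathrm R}=\ad a+g\,\si_x(a+\ad)+\De\,\si_z .
\]
It commutes with the parity operator $\Pi=\si_z(-1)^{\ad a}$. Let $x_0\le x_1\le\cdots$ be the eigenvalues of $H_{\mathrm R}+g^2$, and let $x_0^\pm\le x_1^\pm\le\cdots$ be those of parity $\pm1$.

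\subsection{The order of the levels}

In an eigenbasis of $\si_x$ we have $H_{\mathrm R}+g^2=H(0,0)$, with
\[
X=(\ad+g)(a+g),\qquad L=(\ad-g)(a-g).
\]
Both operators have spectrum $\N$. In the eigenbasis of either one, the other has diagonal entries $m+4g^2$ and off-diagonal entries of absolute value $2g\sqrt{m+1}$. This is the Jacobi matrix of the Charlier polynomials with parameter $4g^2$. So Section \ref{sec:general} applies, with $\te_k=\La_k=k$ and $\nu$ a Poisson measure.

The measure $\om\nu$ is a multiple of a translate of $\nu$. Hence \eqref{eq:rs} gives $s_m=4g^2$ and $r_m=m$, and
\begin{equation}\label{eq:Charlierrates}
\la_l=4g^2(l+1),\qquad \mu_l=(l+i+1)(l+j+1).
\end{equation}
Put $P=\sqrt{(i+1)(j+1)}$, so that $\mu_l\ge(l+P)^2$. If $P>g^2$, we take $t=2g^2/(P+g^2)$ in \eqref{eq:lower}. Then $\mu_l-\la_{l-1}/t\ge(l-g^2)^2+P^2-g^4$, and therefore
\begin{equation}\label{eq:Charlierbound}
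\tau_0\ge(P-g^2)^2 .
\end{equation}
For $i=j=n$ the operator $D$ is
\[
D_n=\ad a+n+1-2g\,a ,
\]
and we write $\ka_n$ for the number of eigenvalues of $D_nD_n^*$ below $\De^2$.

By Corollary \ref{cor:interlace}, a multiple eigenvalue is of the form $x_{2n}=x_{2n+1}=n$. So $x_{2n+1}<x_{2n+2}$ for all $\De>0$, and this also holds at $\De=0$. The spectral projection for $x_0,\dots,x_{2n+1}$ is therefore continuous in $\De\ge0$. The trace of $\Pi$ on its range is an integer that vanishes at $\De=0$, so it vanishes for all $\De$. Thus $x_{2n}$ and $x_{2n+1}$ have opposite parities. Together with Theorems \ref{thm:main} and \ref{thm:bd} and with \eqref{eq:Charlierbound}, this gives the following theorem.

\begin{thm}\label{thm:Rabi}
For all $g,\De>0$ and $n\in\N$ the following holds.
\begin{enumerate}
\item $\{x_n^+,x_n^-\}=\{x_{2n},x_{2n+1}\}$ and $x_{2n+1}<x_{2n+2}$. The equality $x_n^+=x_n^-$ can only occur with the common value $n$.
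\item If $n$ is not a double eigenvalue, then exactly $2n+1+\ka_n$ eigenvalues are less than $n$. If it is, then there are $2n$, and $\ka_n=0$.
\item $x_{2n}\le n$. If $n\ge g^2+\De-1$, then also $n\le x_{2n+1}$.
\end{enumerate}
\end{thm}

\begin{remark}
Adding a bias $\epsilon\si_x$ replaces $X$, $L$ by $X+\epsilon$, $L-\epsilon$, and does not change the rates \eqref{eq:Charlierrates}. So for the asymmetric Rabi model $x_{i+j}\le\max(i+\epsilon,j-\epsilon)$ for all $i$, $j$. Moreover, $x_{i+j+1}\ge\min(i+\epsilon,j-\epsilon)$ as soon as $P\ge g^2+\De$.
\end{remark}

\subsection{Braak's conjecture}

Put $I_n=[n,n+1)$ for $n\in\N$. The conjecture of \cite{Braa} makes three assertions about the eigenvalues $x_k^\pm$ of a fixed parity.
\begin{itemize}
\item[(B1)] $I_n$ contains at most two of them.
\item[(B2)] $I_n\cup I_{n+1}$ contains at most three of them.
\item[(B3)] $I_n\cup I_{n+1}$ contains at least one of them.
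\end{itemize}
Given (B1), assertion (B2) says that adjacent intervals do not both contain two.

We start with (B1) and (B2) for $n\ge g^2-\frac32$. On finite sequences,
\begin{align*}
D_{n+1}D_{n+1}^*-D_nD_n^*&=D_n+D_n^*+1\\
&=2(\ad-g)(a-g)+2n+3-2g^2\ \ge\ 0 .
\end{align*}
So $\ka_{n+1}\le\ka_n$ by the min-max principle. For $r\ge2n+1$, Theorem \ref{thm:Rabi}(2) shows that $x_r\ge n$ if and only if $2n+1+\ka_n\le r$. Hence
\begin{equation}\label{eq:step}
x_r\ge n\quad\Longrightarrow\quad x_{r+2}\ge n+1,\qquad r\ge2n+1 .
\end{equation}
Let $x_m^\pm$ be the first eigenvalue of the given parity that is at least $n$. Then $x_{2m+1}\ge n$. Also $m\ge n$, since $x_{2n-1}<x_{2n}\le n$ when $n\ge1$. Applying \eqref{eq:step} for $n$ and for $n+1$ gives $x_{2m+3}\ge n+1$ and $x_{2m+5}\ge n+2$. By Theorem \ref{thm:Rabi}(1) we get $x_{m+2}^\pm>n+1$ and $x_{m+3}^\pm>n+2$. This proves (B1) and (B2) in this range, even for closed intervals.

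For (B3) we use a sum rule, in the manner of Harrell and Stubbe \cite{HarrS}. Write $a=(q+\mathrm{i}p)/\sqrt2$ with $q$, $p$ self-adjoint. Take matrix elements in an orthonormal basis of joint eigenvectors of $H_{\mathrm R}$ and $\Pi$; these are Schwartz functions. Put $d_{rs}=x_r-x_s$. We have
\[
[H_{\mathrm R},q]=-\mathrm{i}p,\qquad [q,[H_{\mathrm R},q]]=[p,[H_{\mathrm R},p]]=1 .
\]
Hence $p_{rs}=\mathrm{i}\,d_{rs}q_{rs}$, and $\sum_rd_{rs}|q_{rs}|^2=\sum_rd_{rs}^3|q_{rs}|^2=\frac12$ for every $s$.

Suppose that $x_{k+1}^\pm-x_k^\pm\ge2$, and put $z=x_k^\pm+1$. Subtract the two sum rules and sum over all $s$ with $x_s\le z$. The terms with $x_r\le z$ cancel by antisymmetry, so
\[
\sum_{x_s\le z<x_r}d_{rs}\,(d_{rs}^2-1)\,|q_{rs}|^2=0 .
\]
The operator $q$ reverses parity. So in each nonzero term one of $x_r$, $x_s$ has the given parity, which forces $d_{rs}\ge1$. Therefore all terms vanish, and $a_{rs}=(1-d_{rs})q_{rs}/\sqrt2=0$ for $x_s\le z<x_r$.

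Thus the span $V$ of the eigenvectors with $x_s\le z$ is invariant under $a$ as well as under $H_{\mathrm R}$. Since $[H_{\mathrm R},a]=-a-g\si_x$ and $[H_{\mathrm R},\si_x]=2\mathrm{i}\De\si_y$, it is invariant under all Pauli matrices. It is then invariant under $H_{\mathrm R}-\si_zH_{\mathrm R}\si_z=2\sqrt2\,g\,\si_xq$, and so under $q$. But $V$ is nonzero and finite-dimensional, and $q$ has no eigenvectors. Hence $x_{k+1}^\pm-x_k^\pm<2$. As $x_0^\pm\le x_1<x_2\le1$, this proves (B3).

Finally we show that (B1) and (B2) fail below the threshold. Let $0<c<1$, and fix $0<\de<1-c$ and $0<s<1-\de$. Put $\De=\de g^2$ and $n=\lfloor sg^2\rfloor$, and let $g\to\infty$. As $l/g^2\to u$, the diagonal and off-diagonal entries of $g^{-4}D_nD_n^*$ in row $l$ tend to $b(u)$ and $-e(u)$, where
\[
b(u)=(u+s)^2+4u,\qquad e(u)=2\sqrt u\,(u+s).
\]
For Jacobi matrices whose entries have continuous limits in this sense, the theorem of Kuijlaars and Van Assche \cite{KuijVA} states the following. The number of eigenvalues below $\de^2$ of the section $l<Ug^2$, divided by $g^2$, tends to the measure of
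\[
\{(u,\varphi)\in(0,U)\times(0,2\pi):\ b(u)-2e(u)\cos\varphi<\de^2\}
\]
divided by $2\pi$, provided the corresponding level set has measure zero. This condition holds here.

For large fixed $U$, the complementary block $l\ge Ug^2$ is bounded below by a constant larger than $\de^2$, by diagonal dominance. Decoupling the two blocks is a perturbation of rank two. With $w=\sqrt u\,\mathrm{e}^{\mathrm{i}\varphi}$ we conclude that
\[
g^{-2}\ka_n\longrightarrow\mathcal A(s)=\frac1\pi\,\mathrm{area}\bigl\{w\in\C:\ \bigl||w|^2+s-2w\bigr|<\de\bigr\}.
\]

Write $w=1+\xi+\mathrm{i}\eta$ and $h=\sqrt{\de^2-4\eta^2}$. The region is given by $|\eta|<\de/2$ and $|\xi^2+\eta^2-1+s|<h$. Since $\de-4\eta^2/\de\le h\le\de-2\eta^2/\de$, we have
\begin{equation}\label{eq:saddle}
0\le\de-\eta^2-h\le4\eta^2/\de .
\end{equation}
In particular $1-s-\eta^2-h>0$. Integrating over $\xi$ and differentiating in $s$ gives
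\[
\pi\mathcal A'(s)=\int_{-\de/2}^{\de/2}\Bigl(\frac1{\sqrt{1-s-\eta^2-h}}-\frac1{\sqrt{1-s-\eta^2+h}}\Bigr)\,d\eta .
\]
As $s\uparrow1-\de$ the second term stays bounded, and the integral of the first tends to $\infty$ by \eqref{eq:saddle}.

Given $M$, choose $c<s_1<s_2<1-\de$ with $\mathcal A'>2M$ on $[s_1,s_2]$. Put $n_1=\lfloor s_1g^2\rfloor$ and $n_2=\lfloor s_2g^2\rfloor$. By Theorem \ref{thm:Rabi}(2), for large $g$ the interval $[n_1,n_2)$ contains more than $(2M+2)(n_2-n_1)$ eigenvalues. So some $I_n$ with $n_1\le n<n_2$ contains at least $2M+2$ consecutive eigenvalues. By Theorem \ref{thm:Rabi}(1), at least $M$ of them have each parity. We have proved the following theorem.

\begin{thm}\label{thm:Braak}
For the quantum Rabi model with $g,\De>0$ the following holds.
\begin{enumerate}
\item $x_{k+1}^\pm-x_k^\pm<2$ for all $k$, and {\rm(B3)} holds for all $n$.
\item {\rm(B1)} and {\rm(B2)} hold for all $n\ge g^2-\frac32$, whatever the value of $\De$. In particular Braak's conjecture is true if $g^2\le\frac32$.
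\item Braak's conjecture is false in general. For every $c<1$ and every $M$ there are $g$, $\De$ and $n\in\N$ with $cg^2<n<g^2$, such that $I_n$ contains at least $M$ eigenvalues of each parity.
\end{enumerate}
\end{thm}

\section{Meixner polynomials}\label{sec:Meixner}

For $0<g<\frac12$ and $\De>0$ the two-photon Rabi model is
\[
H_2=\ad a+\tfrac12+g\,\si_x\bigl(a^2+(\ad)^2\bigr)+\De\,\si_z .
\]
It preserves the even and the odd functions. We restrict to one of these subspaces, and put $\be=\frac12$ in the even case and $\be=\frac32$ in the odd case. The operators
\[
K_0=\tfrac12\bigl(\ad a+\tfrac12\bigr),\qquad K_1=\tfrac14\bigl(a^2+(\ad)^2\bigr)
\]
belong to the representation of $\mathfrak{su}(1,1)$ in which $K_0$ has spectrum $\N+\frac\be2$. Put $\tanh\zeta=2g$, $c=4g^2$ and $\Om=\sqrt{1-c}$, and define
\[
X=K_0\cosh\zeta+K_1\sinh\zeta-\tfrac\be2,\qquad L=K_0\cosh\zeta-K_1\sinh\zeta-\tfrac\be2 .
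\]
In an eigenbasis of $\si_x$ we have $H_2=2\Om\bigl(H(0,0)+\frac\be2\bigr)$, where the coupling in $H(0,0)$ is $\De/(2\Om)$.

Both $X$ and $L$ are conjugate to $K_0-\frac\be2$. In the eigenbasis of either one, the other is $K_0\cosh2\zeta\pm K_1\sinh2\zeta-\frac\be2$. Its diagonal entries and the absolute values of its off-diagonal entries are
\[
\frac{m+c(m+\be)}{1-c},\qquad \frac{\sqrt{c(m+1)(m+\be)}}{1-c}.
\]
So $\nu$ is the Meixner measure with weights $(\be)_kc^k/k!$, and $\te_k=\La_k=k$.

The measure $\om\nu$ is a multiple of a translate of the Meixner measure with parameter $\be+i$. Hence $s_m=c(m+\be+i)/(1-c)$ and $r_m=m/(1-c)$, and
\[
\la_l=\frac{c\,(l+1)(l+i+j+\be+1)}{1-c},\qquad \mu_l=\frac{(l+i+1)(l+j+1)}{1-c}.
\]
We take $t=c$ in \eqref{eq:lower}. Since $\be\le2$,
\[
\tau_0\ge\inf_{l\in\N}\bigl((i+1)(j+1)+(2-\be)l\bigr)=(i+1)(j+1).
\]
Theorem \ref{thm:main} with $i=j=n$ now gives the following result.

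\begin{prop}\label{prop:twophoton}
Let $0<\De<2\Om(n+1)$. On the even or the odd functions, the operator $H_2-\Om(2n+\be)$ has either $2n+1$ negative eigenvalues and no kernel, or $2n$ negative eigenvalues and a two-dimensional kernel.
\end{prop}

The non-commutative harmonic oscillator is the operator on $L^2(\R,\C^2)$ given by
\[
Q=\begin{pmatrix}\al_1&0\\0&\al_2\end{pmatrix}\frac12\Bigl(-\frac{d^2}{dx^2}+x^2\Bigr)+\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Bigl(x\frac d{dx}+\frac12\Bigr),
\]
where $\al_1,\al_2>0$ and $\al_1\al_2>1$. For $\al_1=\al_2$ its spectrum is known \cite{ParmW}, so we assume $\al_1\ne\al_2$. We recall the reduction to $H_2$, cf.\ \cite{Naka}. Let $W=\mathrm{diag}(\al_1,\al_2)^{-1/2}$ and $z>0$. Since $x\frac d{dx}+\frac12=\frac12\bigl(a^2-(\ad)^2\bigr)$, we have
\[
W(Q-z)W=\ad a+\frac12-\frac{\mathrm{i}\,\si_y}{2\sqrt{\al_1\al_2}}\bigl(a^2-(\ad)^2\bigr)-zW^2 .
\]
The unitary substitution $a\mapsto\mathrm{e}^{\mathrm{i}\pi/4}a$ and a change of basis in $\C^2$ turn this into $H_2-E$, with
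\[
g=\frac1{2\sqrt{\al_1\al_2}},\qquad E=\frac{\al_1+\al_2}{2\al_1\al_2}\,z,\qquad \De=\frac{|\al_1-\al_2|}{2\al_1\al_2}\,z .
\]
These operations preserve the even and odd subspaces, the number of negative eigenvalues, and the dimension of the kernel. Put
\[
\varpi=\frac{2\sqrt{\al_1\al_2(\al_1\al_2-1)}}{\al_1+\al_2}.
\]
For $z=\varpi(2n+\be)$ we get $E=\Om(2n+\be)$. Moreover $\De<E<2\Om(n+1)$, so the condition of Proposition \ref{prop:twophoton} always holds. By Corollary \ref{cor:interlace}, no other value of $z$ gives a two-dimensional kernel. This proves the following theorem.

\begin{thm}\label{thm:NCHO}
Let $\al_1,\al_2>0$ be distinct with $\al_1\al_2>1$. Let $z_0\le z_1\le\cdots$ be the eigenvalues of $Q$ on the even functions $(\be=\frac12)$ or on the odd functions $(\be=\frac32)$. Then for all $n\in\N$
\[
z_{2n}\le\varpi\,(2n+\be)\le z_{2n+1}<z_{2n+2}.
\]
The first two inequalities are either both strict or both equalities.
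\end{thm}

\begin{remark}
Let $N(z)$ be the number of eigenvalues of $Q$ that are at most $z$. For $m\in\N$ and $m+\frac12\le z/\varpi<m+\frac32$, Theorem \ref{thm:NCHO} gives $2m\le N(z)\le2m+4$. For $0\le z<\varpi/2$ it gives $N(z)\le2$. Hence
\[
\Bigl|N(z)-\frac{2z}{\varpi}\Bigr|\le3,\qquad z\ge0 .
\]
This is Weyl's law with a remainder that is uniform in $\al_1$ and $\al_2$.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

For $n<g^2-\frac32$ the validity of (B1) and (B2) depends on $\De$. Theorem \ref{thm:Rabi} expresses the relevant counts through the singular values of the bidiagonal operators $D_n$, but we have not determined the exact set of parameters for which the conjecture holds. The counterexamples in Theorem \ref{thm:Braak} are obtained asymptotically, and it would be useful to know the smallest $g$ for which one exists.

Theorems \ref{thm:main} and \ref{thm:bd} also apply to the little $q$-Jacobi polynomials studied in \cite{IsmaK}, and to Wilson polynomials with mass points. We have not worked out lower bounds for $\tau_0$ in these cases. When $X$ has no eigenvalues, as for the continuous Hahn polynomials, there is no flag $G_-$ and the method does not apply.

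\end{document}
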